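\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\thy}{\mathit{th}}
\newcommand{\lB}{\overline{B}}
\newcommand{\lC}{\overline{C}}
\newcommand{\lQ}{\overline{Q}}
\newcommand{\Om}{\overline{\Omega}{}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fin}{\subseteq_{\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
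\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{An Exact Hennessy-Milner Theorem for Coinductive Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupke and Rot gave sufficient conditions for a modal logic to be adequate and expressive for a coinductive predicate in a fibration. We give necessary and sufficient conditions, for finitary logics with arbitrary atomic propositions. Under mild non-degeneracy assumptions, such a logic characterises the predicate precisely when it is correct for one step and finitely many variables, and the lifting preserves directed meets. The second condition alone decides whether a characteristic logic exists, and we construct one whenever it does. No bound on branching is assumed. The examples include quantale-valued simulations between infinitely branching systems of different types, and the $\infty$-Wasserstein distance on Markov chains. For countably branching systems with Boolean or real values we also show that every discontinuous lifting encodes well-foundedness of trees.
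\end{abstract}

\section{Introduction}

A \emph{Hennessy-Milner theorem} identifies a relation defined by coinduction with a relation defined by formulas. The original instance concerns bisimilarity of image-finite transition systems~\cite{HM}, and later ones concern simulations and behavioural distances. Each comes with side conditions, such as a bound on branching, continuity of the modalities, or distributive laws for the truth values. This paper asks which conditions are really needed.

Kupke and Rot~\cite{KR} provide a general setting for the question. The coinductive predicate is given by a lifting $\lB$ of the system type $B$ along a fibration, and the logic by a one-step semantics over a contravariant adjunction. Their main theorems derive \emph{adequacy} and \emph{expressiveness} from two opposite inequalities between the lifting and the one-step semantics. These conditions are only sufficient, and the one for expressiveness refers to the whole algebra of formulas. They also leave open how to derive a logic from a given predicate.

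We obtain exact conditions by adding two ingredients.
\begin{enumerate}
\item \emph{Atomic propositions.} We ask that a logic remain adequate and expressive when atoms are added to it and valuations are added to the systems. This is the usual passage from Kripke frames to Kripke models. Without it a logic can be expressive by accident, because there are too few behaviours to tell apart.
\item \emph{Continuity.} A lifting is continuous if it preserves down-directed meets in each fibre. For distances, this means that it preserves directed suprema of pseudometrics on a fixed set.
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, shows that in the presence of atoms both inequalities of Kupke and Rot are necessary. Together they amount to continuity plus an equation for each finite power of the object of truth values. It follows that a predicate has a finitary characteristic logic if and only if its lifting is continuous (Theorem~\ref{thm:exists}). This answers the question of deriving logics, over any complete base category and for any fibration whose predicates can be tested by one object of truth values. For finitary functors and lattice-valued relations we also give an exact answer without atoms (Theorem~\ref{thm:finitary}). Finally, for countably branching functors, a discontinuity in a suitable context defeats even countable infinitary logics (Theorem~\ref{thm:dichotomy}).

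The scope of the main result is as follows. The propositional part of the logic is a variety of algebras and the modalities have finite arity, whereas~\cite{KR} allows any category and functor. Necessity uses a one-state system on which the logic is trivial (Definition~\ref{def:neutral}). Sufficiency is proved by reduction to the theorems of~\cite{KR}.

\subsection*{Related work}

Several general expressiveness theorems have appeared since~\cite{KR}. Komorida et al.~\cite{KKKRH} derive expressiveness for codensity liftings from the hypothesis that the formulas form an approximating family on the given coalgebra. Beohar et al.~\cite{BGK} use compatibility with the closure operator of a Galois connection. Wild and Schr\"oder~\cite{WS} and Forster et al.~\cite{FGH} treat distances by Stone-Weierstra{\ss} arguments. These results give sufficient conditions. So does the earlier work of C\^{\i}rstea~\cite{Cir} on simulations, which already combines one-step expressiveness with a continuity assumption.

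The closest existence theorem is that of Goncharov et al.~\cite{GHN}. They obtain a characteristic logic for a functor on pseudometric spaces that preserves isometries, is non-expansive on morphisms and has a dense finitary subfunctor. We replace the last two hypotheses by continuity, which is strictly weaker and is necessary (Sections~\ref{sec:native} and~\ref{sec:bottleneck}). Our theorem also applies to relations that are not transitive, and to relations of any arity. The idea of taking all polyadic modalities is due to Schr\"oder~\cite{Sch} and Klin~\cite{Klin}, and for distances to~\cite{GHN}.

The most recent result we know is that of Guthmann et al.~\cite[Theorem~5.5]{GNR}, on quantale-valued relations between systems of different types. It assumes that binary joins and the tensor preserve down-directed meets, that the right-hand modalities do so on finite sets, and that both systems are finitely branching. Systems that can only be approximated by finitely branching ones are left there as future work. Section~\ref{sec:hetero} covers such systems, allows unbounded branching on one side, and determines when the assumptions on the quantale are needed for simulation. Our comparison is with the hypotheses of that theorem; we define our lifting and logic in full and use no result of~\cite{GNR}.

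Necessary and sufficient conditions are known for particular many-valued logics over Kripke frames, with respect to two-valued bisimilarity~\cite{MM}. We know of none for general liftings. Convergence of coinductive predicates in $\omega$ steps is studied in~\cite{HKC}. The use of trees to rule out countable logics follows S\'anchez Terraf~\cite{ST}, who treats bisimilarity of countable transition systems.

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and states the theorems of Kupke and Rot. Section~\ref{sec:framework} proves the main theorem and the existence theorem, and Section~\ref{sec:examples} applies them. Section~\ref{sec:depth} treats finite-depth approximants and the dichotomy. Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\C$ is a complete, locally small category and $B\colon\C\to\C$ is a functor. A coalgebra is a morphism $\gamma\colon X\to BX$. We write $J\fin I$ if $J$ is a finite subset of $I$. Directed families are non-empty. A \emph{quantale} is a complete lattice $\V$ with a commutative monoid structure $(\otimes,k)$ such that each $u\otimes-$ has a right adjoint $[u,-]$.

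\subsection{Fibrations and Coinductive Predicates}

Let $p\colon\E\to\C$ be a $\mathsf{CLat}_\wedge$-fibration. Thus each object $X$ has a complete lattice $\E_X$ of predicates, and each $f\colon X\to Y$ functorially induces a meet-preserving map $f^*\colon\E_Y\to\E_X$. The map $f$ underlies a morphism $R\to S$, necessarily unique, iff $R\le f^*S$. We then write $f\colon R\to S$, and call this morphism \emph{Cartesian} if $R=f^*S$.

A limit in $\E$ is the limit in $\C$, equipped with the predicate $\bigwedge_i\pi_i^*R_i$. In particular, equalisers are Cartesian, and the terminal object $1$ is the top predicate on the terminal object of $\C$. A \emph{point} of $R$ is a morphism $o\colon1\to R$ in $\E$. For such a point,
\begin{equation}\label{eq:cancel}
\langle o\circ{!},\id\rangle^*(R\times S)=S .
\end{equation}
So a factor that has a point can be cancelled from an inequality between products.

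A \emph{lifting} of $B$ is a functor $\lB\colon\E\to\E$ with $p\lB=Bp$. It satisfies $\lB f^*S\le(Bf)^*\lB S$, and is a \emph{fibration map} if equality always holds. It is \emph{continuous} if each map $\lB\colon\E_X\to\E_{BX}$ preserves down-directed meets.

The \emph{coinductive predicate} $\nu_\gamma$ of a coalgebra is the greatest fixed point of $\gamma^*\circ\lB$ on $\E_X$. It is the eventual value of the approximants $\nu^0_\gamma=\top$ and $\nu_\gamma^{\alpha+1}=\gamma^*\lB\nu_\gamma^\alpha$, with meets at limit ordinals. If $\lB$ is a fibration map, transfinite induction shows that every coalgebra morphism $h\colon(X,\gamma)\to(Y,\theta)$ satisfies $\nu^\alpha_\gamma=h^*\nu^\alpha_\theta$, and hence $\nu_\gamma=h^*\nu_\theta$.

An object $\Om$ above $\Omega$ is \emph{initially dense} if $R=\bigwedge_{f\colon R\to\Om}f^*\Om$ for every $R$.

\begin{example}\label{ex:relational}
We call the following fibrations over $\Set$ \emph{relational}. Meets are pointwise and reindexing is precomposition.
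\begin{enumerate}
\item Let $\V$ be a complete lattice and $r\ge1$. Predicates are all maps $R\colon X^r\to\V$. Put $\Omega=\V^r$ and $\Om(w_1,\dots,w_r)=\bigvee_iw_i(i)$.
\item Let $\V$ be a quantale and $r=2$. Predicates are $\V$-categories: maps $R\colon X^2\to\V$ with $k\le R(x,x)$ and $R(x,y)\otimes R(y,z)\le R(x,z)$. Put $\Omega=\V$ and $\Om(u,v)=[u,v]$.
\item Predicates are symmetric $\V$-categories, and $\Om(u,v)=[u,v]\wedge[v,u]$. For $[0,1]$ with the reverse order and truncated addition, these are the $1$-bounded pseudometrics, and $\Om$ is the Euclidean metric.
\end{enumerate}
In each case the top element of $\Omega$ is a point of $\Om$, and
\begin{equation}\label{eq:witness}
\text{for all $R$ and $\vec x\in X^r$ there is $f\colon R\to\Om$ with $(f^*\Om)(\vec x)=R(\vec x)$.}
\end{equation}
In (1), let $f(y)(i)$ be $R(\vec x)$ if $y=x_i$ and $\top$ otherwise. Then $f^*\Om$ is $R(\vec x)$ at $\vec x$ and $\top$ elsewhere. In (2) and (3), take $f=R(x_1,-)$. By~\eqref{eq:witness}, $\Om$ is initially dense.
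\end{example}

\subsection{Finitary Modal Logics}\label{sec:logics}

Let $\D$ be a variety of single-sorted finitary algebras, with free functor $F$ and initial object $0=F\emptyset$. Let $Q\colon\D^\op\to\C$ and $\lQ\colon\D^\op\to\E$ be right adjoints with $p\lQ=Q$. The \emph{truth object} is $\Om=\lQ F1$. Since $\lQ$ turns colimits into limits, we identify $\lQ FI$ with $\Om^I$. Surjective homomorphisms are coequalisers, so
\begin{equation}\label{eq:surj}
\lQ A=(Qh)^*\lQ A'\qquad\text{for every surjective }h\colon A'\to A .
\end{equation}
This applies in particular to the counit $\epsilon\colon FA\to A$.

A \emph{logic} consists of a functor $L\colon\D\to\D$ and a natural transformation $\delta\colon BQ\Rightarrow QL$. We call it \emph{finitary} if $L$ preserves filtered colimits and surjections. Then $L$ has an initial algebra $\alpha\colon L\Phi\to\Phi$ of formulas. Each coalgebra has a unique \emph{theory map} $\thy\colon X\to Q\Phi$ with
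\begin{equation}\label{eq:theory}
Q\alpha\circ\thy=\delta_\Phi\circ B\thy\circ\gamma .
\end{equation}
A formula $\varphi\colon F1\to\Phi$ has semantics $\Sem\varphi=Q\varphi\circ\thy$. We define the \emph{logical predicate} and the \emph{one-step predicates} by
\[
\ell_\gamma=\thy^*\lQ\Phi=\bigwedge_{\varphi\in\Phi}\Sem\varphi^*\Om,
\qquad
M_A=\delta_A^*\,\lQ LA\in\E_{BQA}.
\]
The logic is \emph{adequate} if $\nu_\gamma\le\ell_\gamma$ for all $\gamma$, and \emph{expressive} if $\ell_\gamma\le\nu_\gamma$ for all $\gamma$.

\begin{theorem}[{\cite[Theorems 3.5 and 3.7]{KR}}]\label{thm:KR}
If $\lB\,\lQ A\le M_A$ for all $A$, then the logic is adequate. If $\lB$ is a fibration map and $M_\Phi\le\lB\,\lQ\Phi$, then it is expressive.
\end{theorem}

Logics given by a grammar fit this setting in the standard way. Fix any $\Om$ in $\E$, a set $\Sigma$ of \emph{connectives} $\Om^n\to\Om$ in $\E$, and a set $\Lambda$ of \emph{modalities} $\lambda\colon B\Omega^m\to\Omega$ in $\C$, all of finite arity. Let $\D$ consist of all $\Sigma$-algebras, and let $\lQ A\to\Om^A$ be the joint equaliser of the homomorphism equations. The left adjoints of $\lQ$ and $Q=p\lQ$ are $\E(-,\Om)$ and $\C(-,\Omega)$.

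Let $LA$ be free on the pairs $(\lambda,a)$, where $\lambda$ has arity $m$ and $a\colon Fm\to A$. Let $\delta_A$ have component $\lambda\circ BQa$ at $(\lambda,a)$. This defines a finitary logic $\mathcal L(\Sigma,\Lambda)$, with $\Sem{\lambda(\vec\varphi)}=\lambda\circ B\Sem{\vec\varphi}\circ\gamma$ and
\begin{equation}\label{eq:concrete}
M_{Fn}=\bigwedge_{\lambda,\theta}(\lambda\circ B\theta)^*\Om .
\end{equation}
Here $\theta\colon\Om^n\to\Om^m$ ranges over tuples of $\Sigma$-terms in $n$ variables. We call $\mathcal L(\Sigma,\Lambda)$ \emph{sound} if each modality is a morphism $\lB\,\Om^m\to\Om$. In that case $\lB\,\Om^n\le M_{Fn}$.

\section{Abstract Framework: Stable Adequacy \& Expressiveness}\label{sec:framework}

We work with a lifting $\lB$ and a finitary logic $(L,\delta)$ as above. The condition for expressiveness in Theorem~\ref{thm:KR} is not necessary as it stands.

\begin{example}
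Take the identity lifting of the identity functor to equivalence relations. Take Boolean connectives and one nullary modality, interpreted as true. Both $\nu_\gamma$ and $\ell_\gamma$ are always the total relation, so the logic is adequate and expressive. But $M_\Phi$ is the total relation on $Q\Phi=2$, while $\lB\,\lQ\Phi$ is equality.
\end{example}

This logic cannot inspect successors, and it stops being expressive once states carry a label. We therefore add labels. For a set $I$ of atoms, put
\[
B_IX=\Omega^I\times BX,\qquad \lB_IR=\Om^I\times\lB R,\qquad L_IA=FI+LA,\qquad\delta^I=\id\times\delta .
\]
Then $(L_I,\delta^I)$ is a finitary logic for $B_I$, with one-step predicates $\Om^I\times M_A$. We denote its initial algebra by $\Phi_I$. If $\lB$ is a fibration map, so is $\lB_I$.

\begin{definition}
The logic is \emph{stably adequate} (\emph{stably expressive}) if $(L_I,\delta^I)$ is adequate (expressive) for $\lB_I$, for every set $I$. It is \emph{characteristic} if it is both.
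\end{definition}

The case $I=\emptyset$ gives the original notions. For the converse of Theorem~\ref{thm:KR} we need a state at which a test can stop.

\begin{definition}\label{def:neutral}
The logic has a \emph{neutral state} if the algebra $0$ is non-empty and there are a point $e$ of $\lB1$ and a homomorphism $\kappa\colon L0\to0$ with $Q\kappa=\delta_0\circ e$. (Note that $Q0=1$.)
\end{definition}

For $\mathcal L(\Sigma,\Lambda)$ this asks for a propositional constant, and for a one-state system that fully satisfies the predicate and on which every formula has the value of some closed $\Sigma$-term. For preorders, equivalences and pseudometrics it holds whenever $B1\neq\emptyset$ and all truth values are named by constants. For the simulation logic of~\cite{KR}, the state with a loop for every label is neutral.

\subsection{Necessary and sufficient conditions}

For $J\subseteq I$, let $\pi_J\colon\Omega^I\to\Omega^J$ be the projection. The main theorem involves the following property of the lifting:
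\begin{equation}\label{eq:F}\tag{F}
\lB\,\Om^I=\bigwedge_{J\fin I}(B\pi_J)^*\,\lB\,\Om^J\qquad\text{for every set }I.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $\lB$ be a fibration map. If $\lB$ is continuous, then~\eqref{eq:F} holds. The converse holds if $\Om$ is initially dense.
\end{lemma}
\begin{proof}
The first claim holds because $\Om^I$ is the down-directed meet of the $\pi_J^*\Om^J$.

For the converse, let $(R_i)$ be down-directed in $\E_X$. Let $I$ be the set of maps $X\to\Omega$ that are morphisms $R_i\to\Om$ for some $i$, and let $g\colon X\to\Omega^I$ be their tupling. By initial density, $g^*\Om^I=\bigwedge_iR_i$. By directedness, for each $J\fin I$ there is an $i$ with $\pi_Jg\colon R_i\to\Om^J$. Hence
\begin{equation}\label{eq:chain}
\bigwedge_i\lB R_i\le\bigwedge_{J\fin I}(Bg)^*(B\pi_J)^*\lB\,\Om^J=(Bg)^*\lB\,\Om^I=\lB\bigwedge_iR_i .
\end{equation}
The reverse inequality is monotonicity.
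\end{proof}

The one-step predicates always have the corresponding property.

\begin{lemma}\label{lem:M}
We have $M_A=(BQ\epsilon)^*M_{FA}$ and $M_{FI}=\bigwedge_{J\fin I}(B\pi_J)^*M_{FJ}$.
\end{lemma}
\begin{proof}
For $h\colon A'\to A$, naturality of $\delta$ gives $\delta_A^*(QLh)^*\lQ LA'=(BQh)^*M_{A'}$. The first claim follows from~\eqref{eq:surj}, since $L\epsilon$ is surjective. For the second, $LFI$ is the filtered colimit of the $LFJ$. So $\lQ LFI$ is the meet of the reindexings of the $\lQ LFJ$, and we apply $\delta_{FI}^*$.
\end{proof}

Next we realise one application of the lifting as a coinductive predicate. Let $e$ be a point of $\lB1$, let $f\colon Y\to\Omega^I$, and let $o$ be a point of $f^*\Om^I$. Put
\[
s=\langle\id,\,Bo\circ e\circ{!}\rangle\colon Y\to Y\times BY .
\]
The \emph{test coalgebra} $T(f,o)$ is $f\times Bs\colon Y\times BY\to B_I(Y\times BY)$.

\begin{lemma}\label{lem:test}
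For any lifting $\lB$, the coinductive predicate of $T(f,o)$ is $R\times\lB R$, where $R=f^*\Om^I$.
\end{lemma}
\begin{proof}
Call this predicate $\nu$. As $o$ and $e$ are points, $s$ is a morphism $R\to R\times\lB R$. So $f\times Bs$ is a morphism $R\times\lB R\to\lB_I(R\times\lB R)$, and $R\times\lB R\le\nu$.

Conversely, the fixed point equation reads $\nu=R\times(Bs)^*\lB\nu$. Thus $\pi_1\colon\nu\to R$, whence $\lB\nu\le(B\pi_1)^*\lB R$. Since $\pi_1s=\id$, we get $(Bs)^*\lB\nu\le\lB R$, and so $\nu\le R\times\lB R$.
\end{proof}

\begin{lemma}\label{lem:logicaltest}
Suppose the logic has a neutral state. For every $I$ there is a point $o$ of $\Om^I$ such that the logical predicate of $T(\id,o)$ is $\Om^I\times M_{FI}$.
\end{lemma}
\begin{proof}
Let $A=FI$. Since $0$ is non-empty, there is a homomorphism $a\colon A\to0$. Then $o=Qa$ is a point of $\lQ A=\Om^I$. In this case $s$ has type $QA\to B_IQA$, and $T(\id,o)=B_Is$.

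Let $u\colon0\to A$ be the unique homomorphism, and let $\beta\colon A+LA\to A$ be the copairing of $\id$ and $u\circ\kappa\circ La$. By neutrality and naturality,
\[
Q(u\circ\kappa\circ La)=QLa\circ\delta_0\circ e\circ{!}=\delta_A\circ Bo\circ e\circ{!} .
\]
Hence $Q\beta=\delta^I_A\circ s$. Let $\rho\colon\Phi_I\to A$ be the unique homomorphism with $\rho\circ\alpha=\beta\circ L_I\rho$. It is surjective, since $\rho\circ\alpha$ is the identity on the summand $A$. Therefore $q=L_I\rho\circ\alpha^{-1}\colon\Phi_I\to L_IA$ is surjective too.

Put $t=Qq\circ\delta^I_A$. Then $t\circ s=Q(\beta\circ q)=Q\rho$, so
\[
\delta^I_{\Phi_I}\circ B_It\circ B_Is=\delta^I_{\Phi_I}\circ B_IQ\rho=QL_I\rho\circ\delta^I_A=Q\alpha\circ t .
\]
By~\eqref{eq:theory}, $t$ is the theory map of $T(\id,o)$. By~\eqref{eq:surj},
$t^*\lQ\Phi_I=(\delta_A^I)^*\lQ L_IA=\Om^I\times M_A$.
\end{proof}

\begin{theorem}[Exact Hennessy-Milner theorem]\label{thm:main}
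Let $\lB$ be a fibration map and $(L,\delta)$ a finitary logic with a neutral state.
\begin{enumerate}
\item The logic is stably adequate iff $\lB\,\lQ A\le M_A$ for all $A$, iff this holds for all $A=Fn$ with $n\in\N$.
\item It is stably expressive iff $M_A\le\lB\,\lQ A$ for all $A$, iff this holds for all free $A$.
\item It is characteristic iff~\eqref{eq:F} holds and
\begin{equation}\label{eq:E}\tag{E}
M_{Fn}=\lB\,\Om^n\qquad\text{for all }n\in\N .
\end{equation}
If $\Om$ is initially dense, then it is characteristic iff $\lB$ is continuous and~\eqref{eq:E} holds.
\end{enumerate}
All these conditions remain sufficient without a neutral state.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:test} and~\ref{lem:logicaltest}, for each $I$ there is a $B_I$-coalgebra with $\nu=\Om^I\times\lB\,\Om^I$ and $\ell=\Om^I\times M_{FI}$. Cancel $\Om^I$ using~\eqref{eq:cancel}. Stable adequacy then gives $\lB\,\Om^I\le M_{FI}$, and stable expressiveness gives the reverse inequality. This is the only use of the neutral state.

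(1) Suppose the inequality holds for all $Fn$. For $J\fin I$ we have
\[
\lB\,\Om^I\le(B\pi_J)^*\lB\,\Om^J\le(B\pi_J)^*M_{FJ},
\]
so $\lB\,\Om^I\le M_{FI}$ by Lemma~\ref{lem:M}. For arbitrary $A$, the same lemma gives
\[
\lB\,\lQ A\le(BQ\epsilon)^*\lB\,\Om^A\le(BQ\epsilon)^*M_{FA}=M_A .
\]
Given the inequality for all $A$, take its product with $\Om^I$ and apply Theorem~\ref{thm:KR} to $(L_I,\delta^I)$. This yields stable adequacy.

(2) Suppose the inequality holds for free algebras. Since $\lB$ is a fibration map, Lemma~\ref{lem:M} and~\eqref{eq:surj} give
\[
M_A=(BQ\epsilon)^*M_{FA}\le(BQ\epsilon)^*\lB\,\Om^A=\lB\,\lQ A .
\]
Stable expressiveness follows from Theorem~\ref{thm:KR} as before.

(3) By (1) and (2), the logic is characteristic iff $M_{FI}=\lB\,\Om^I$ for all $I$. For finite $I$ this is~\eqref{eq:E}. Given~\eqref{eq:E}, Lemma~\ref{lem:M} identifies $M_{FI}$ with the right-hand side of~\eqref{eq:F}. The last claim is Lemma~\ref{lem:cont}.
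\end{proof}

\subsection{Deriving a logic from a predicate}

\begin{assumption}
In this subsection no logic is fixed, and $\Om$ is an initially dense object of $\E$.
\end{assumption}

The \emph{canonical logic} of $\lB$ has no connectives, and has all morphisms $\lB\,\Om^n\to\Om$ with $n\in\N$ as its modalities. For a $B_I$-coalgebra $\gamma$ and $J\subseteq I$, let $\gamma|J=(\pi_J\times\id)\circ\gamma$ be its restriction to the atoms in $J$.

\begin{theorem}\label{thm:exists}
Let $\lB$ be a fibration map, and suppose $\Om$ and $\lB1$ have points. The following are equivalent.
\begin{enumerate}
\item $\lB$ is continuous.
\item The canonical logic is characteristic.
\item Some finitary logic with truth object $\Om$ is characteristic.
\item $\nu_\gamma=\bigwedge_{J\fin I}\nu_{\gamma|J}$ for every $I$ and every $B_I$-coalgebra $\gamma$.
\end{enumerate}
The points are needed only for the implication from (4) to (1).
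\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). For the canonical logic, the maps $\lambda\circ B\theta$ in~\eqref{eq:concrete} are exactly the morphisms $\lB\,\Om^n\to\Om$. So~\eqref{eq:E} holds by initial density, and Theorem~\ref{thm:main} applies.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(4). The algebra $\Phi_I$ is the free $L$-algebra on the set $I$. As $L$ preserves filtered colimits, $\Phi_I$ is the filtered colimit in $\D$ of the $\Phi_J$ with $J\fin I$. By uniqueness in~\eqref{eq:theory}, the theory map of $\gamma$ followed by $Q\Phi_I\to Q\Phi_J$ is the theory map of $\gamma|J$. Thus $\ell_\gamma=\bigwedge_J\ell_{\gamma|J}$, and $\ell=\nu$ throughout.

(4)$\Rightarrow$(1). Choose a point $o$ of $\Om^I$ and let $\gamma=T(\id,o)$. Then $\gamma|J=T(\pi_J,o)$. By Lemma~\ref{lem:test},
\[
\Om^I\times\lB\,\Om^I=\bigwedge_{J\fin I}\bigl(\pi_J^*\Om^J\times\lB\pi_J^*\Om^J\bigr).
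\]
Reindexing as in~\eqref{eq:cancel} gives~\eqref{eq:F}, and Lemma~\ref{lem:cont} gives continuity.
\end{proof}

\begin{remark}
Condition (4) does not mention syntax. It follows from the existence of any characteristic logic in which each formula involves finitely many atoms, even one with fixed points or infinite conjunctions. Whenever such a logic exists, the canonical finitary logic therefore suffices.
\end{remark}

For distances, the hypothesis that $\lB$ is a fibration map is itself forced, except at the empty set.

\begin{corollary}\label{cor:metric}
Let $\V$ be a quantale with $k=\top$, and let $B$ be a set functor with $B1\ne\emptyset$. Let $\lB$ be any lifting of $B$ to $\V$-categories, or to symmetric $\V$-categories. There is a characteristic finitary logic with the truth object of Example~\ref{ex:relational} iff $\lB$ is continuous and preserves Cartesian morphisms with non-empty domain.
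\end{corollary}
\begin{proof}
Since $k=\top$, every element of a $\V$-category is a point. Suppose a characteristic logic exists. Let $h\colon Y\to Y'$, $o\in Y$ and $S\in\E_{Y'}$, and write $S=f^*\Om^I$ by initial density. Then $h\times Bh$ is a coalgebra morphism $T(fh,o)\to T(f,ho)$. Theory maps commute with coalgebra morphisms and $\ell=\nu$, so Lemma~\ref{lem:test} gives
\[
h^*S\times\lB h^*S=h^*S\times(Bh)^*\lB S .
\]
By~\eqref{eq:cancel}, $\lB h^*S=(Bh)^*\lB S$.

For both directions we may therefore assume that $\lB$ preserves Cartesian morphisms with non-empty domain. Redefine $\lB$ on the empty $\V$-category as the reindexing of $\lB1$ along $B\emptyset\to B1$. The result is a fibration map, because each map from $\emptyset$ to a non-empty $\V$-category factors through a Cartesian morphism out of $1$. As $\E_\emptyset$ has one element, neither continuity nor any coinductive predicate has changed. Now apply Theorem~\ref{thm:exists}.
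\end{proof}

\section{Examples}\label{sec:examples}

We treat quantale-valued relations between systems of different types, functors on pseudometric spaces, and a distance whose functor has no dense finitary part.

\subsection{Heterogeneous simulations}\label{sec:hetero}

Let $\V$ be any quantale and $\C=\Set\times\Set$. Predicates on $(X,Y)$ are maps $R\colon X\times Y\to\V$, and $\Om$ is the predicate $[-,-]$ on $(\V,\V)$. Let $\chi_x\colon X\to\V$ be $k$ at $x$ and $\bot$ elsewhere. The morphisms $(\chi_x,R(x,-))\colon R\to\Om$ show that $\Om$ is initially dense.

Let $B(X,Y)=(GX,HY)$ for set functors $G,H$. Let $\Lambda$ be a set of pairs $\lambda\colon G(\V^m)\to\V$, $\mu\colon H(\V^m)\to\V$. We write $\lambda(f)=\lambda\circ Gf$ and $\mu(g)=\mu\circ Hg$, and assume these are monotone in $f$ and $g$. The associated Kantorovich lifting (cf.~\cite{BBKK,WS}) is
\begin{equation}\label{eq:kant}
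\lB R(s,t)=\bigwedge_{(\lambda,\mu)\in\Lambda}\ \bigwedge_{f\colon X\to\V^m}\bigl[\lambda(f)(s),\,\mu(R\cdot f)(t)\bigr],
\end{equation}
where $(R\cdot f)(y)=\bigvee_xR(x,y)\otimes f(x)$, computed coordinatewise. A pair $(f,g)$ is a morphism $R\to\Om^m$ iff $R\cdot f\le g$. So~\eqref{eq:kant} is also the meet of $[\lambda(f)(s),\mu(g)(t)]$ over all such morphisms. Hence $\lB$ is a lifting, and each $(\lambda,\mu)$ is a morphism $\lB\,\Om^m\to\Om$.

The lifting is a fibration map. Indeed, let $R=(u,v)^*R'$ and $f\colon X\to\V^m$, and put $f'(x')=\bigvee_{u(x)=x'}f(x)$. Then $f\le f'\circ u$ and $(R'\cdot f')\circ v=R\cdot f$. So the term for $f'$ in $\lB R'(Gu(s),Hv(t))$ is below the term for $f$ in $\lB R(s,t)$.

Let $\Sigma$ consist of $\top,\bot,\wedge,\vee$, and of $v\otimes-$ and $[v,-]$ for $v\in\V$, each acting on both components. These are morphisms in $\E$. For $S\fin X$, let $f_S$ agree with $f$ on $S$ and be $\bot$ elsewhere.

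\begin{theorem}\label{thm:hetero}
Suppose $\lambda(f)=\bigvee_{S\fin X}\lambda(f_S)$ for all $(\lambda,\mu)\in\Lambda$ and all $f\colon X\to\V^m$. Then $\mathcal L(\Sigma,\Lambda)$ satisfies~\eqref{eq:E}, and so is characteristic whenever $\lB$ is continuous. In particular it is characteristic if all the maps $v\vee-$, $v\otimes-$ and $g\mapsto\mu(g)$ preserve down-directed meets.
\end{theorem}
\begin{proof}
By the hypothesis on $\lambda$ and monotonicity of $\mu$,
\[
[\lambda(f)(s),\mu(R\cdot f)(t)]\ \ge\ \bigwedge_{S\fin X}[\lambda(f_S)(s),\mu(R\cdot f_S)(t)] .
\]
So the meet in~\eqref{eq:kant} may be restricted to finitely supported $f$.

Let $R=\Om^n$, and let $f$ be supported in $S\fin\V^n$. We use the interpolating terms familiar from Stone-Weierstra{\ss} arguments (cf.~\cite{FGH}):
\[
\theta_i=\bigvee_{u\in S}\Bigl(f(u)_i\otimes\bigwedge_{j\le n}[u_j,p_j]\Bigr)\qquad(i\le m).
\]
As a function $\V^n\to\V^m$, the tuple $\theta$ equals $R\cdot f$. Also $f\le\theta$, because $k\le R(u,u)$. Thus
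\[
M_{Fn}(s,t)\le[\lambda(\theta)(s),\mu(\theta)(t)]\le[\lambda(f)(s),\mu(R\cdot f)(t)] .
\]
Hence $M_{Fn}\le\lB\,\Om^n$, and soundness gives~\eqref{eq:E}.

Under the last assumptions, $R\mapsto R\cdot f$ preserves down-directed meets for finitely supported $f$, since it is a finite join of maps that do. So do $\mu$ and each $[v,-]$. Therefore $\lB$ is a meet of maps preserving down-directed meets, and is continuous.
\end{proof}

For finitely branching coalgebras we may replace $G$ and $H$ by their finitary parts. The hypothesis on $\lambda$ is then automatic, and the one on $\mu$ need only be checked on finite sets. What remains are the hypotheses of~\cite[Theorem~5.5]{GNR}.

Theorem~\ref{thm:hetero} also covers approximable branching. Let $\V=[0,1]$ with a continuous tensor. Suppose each of the maps $f\mapsto\lambda(f)(s)$ and $g\mapsto\mu(g)(t)$ is a uniform limit of continuous maps that depend on finitely many coordinates. These maps are then continuous for pointwise convergence, so both hypotheses on the modalities hold. Expectation under countably supported distributions is an instance. On the left, not even uniform approximation is needed: $G$ may be the full powerset functor, with $\lambda=\bigvee$.

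We now determine the role of the quantale. Let $WX$ be the set of maps $X\to\V$ that are $\bot$ almost everywhere, with $W$ acting on functions by joins over preimages. Put $\Diamond(f)(s)=\bigvee_xs(x)\otimes f(x)$. We view finite subsets as maps with values $\bot$ and $k$.

\begin{corollary}\label{cor:quantale}
Let $\Lambda=\{(\Diamond,\Diamond)\}$.
\begin{enumerate}
\item For $G=H=\mathcal P_\omega$, the logic is characteristic iff every $v\vee-$ preserves down-directed meets.
\item For $G=H=W$, it is characteristic iff every $v\vee-$ and every $v\otimes-$ does.
\end{enumerate}
When these conditions fail, no finitary logic with truth object $\Om$ is characteristic.
\end{corollary}
\begin{proof}
Here $\lB R(s,t)=\bigwedge_x[s(x),\bigvee_yt(y)\otimes R(x,y)]$. The inequality $\le$ comes from $f=\chi_x$ in~\eqref{eq:kant}, and $\ge$ from distributivity of $\otimes$ over joins. The stated conditions make this expression continuous in $R$. They are also necessary for continuity: with $s=\chi_x$ the expression specialises to $R(x,y)\vee R(x,z)$, and in case (2) also to $v\otimes R(x,y)$. Finally, $(\top,\top)$ is a point of $\Om$ and $(\chi_*,\chi_*)$ is a point of $\lB1$. Apply Theorems~\ref{thm:hetero} and~\ref{thm:exists}.
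\end{proof}

For example, $[0,1]$ with the nilpotent minimum t-norm satisfies the condition in (1) but not the one in (2). The frame of open subsets of $\mathbb R$ satisfies neither.

\subsection{Functors on pseudometric spaces}\label{sec:native}

In this subsection and the next, inequalities between distances are numerical. Let $\C$ be the category of $1$-bounded pseudometric spaces and non-expansive maps. A predicate on $(X,d)$ is a pseudometric $d'\le d$, and fibres carry the reverse order. The Euclidean metric, as a predicate on the Euclidean unit interval, is initially dense.

Let $B\colon\C\to\C$ preserve isometries, with $B1\neq\emptyset$. Define $\lB d'$ by pulling back the distance of $B(X,d')$ along $B\id\colon B(X,d)\to B(X,d')$. This is a fibration map. Its coinductive predicate is the least $d'$ for which $B\id\circ\gamma\colon(X,d')\to B(X,d')$ is non-expansive, that is, behavioural distance. By Theorem~\ref{thm:exists}, a characteristic finitary $[0,1]$-valued logic exists iff $\lB$ preserves directed suprema of pseudometrics.

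The hypotheses of~\cite{GHN} imply this condition. Suppose $B$ is non-expansive on hom-sets for the supremum distance, and the elements coming from finite subspaces are dense in each $B(X,d)$. Let $d'=\sup_id_i$ be directed, and let $t,t'\in B(X,d)$. All the $\lB d_i$ and $\lB d'$ are bounded by the distance of $B(X,d)$. By density and the fibration property, we may therefore assume that $X$ is finite.

The maps $h_i\colon X\to[0,1]^X$, $x\mapsto d_i(x,-)$, then converge uniformly to $h\colon x\mapsto d'(x,-)$. They are isometries for $d_i$, and $h$ is an isometry for $d'$. So $\lB d_i(t,t')$ is the distance between $Bh_i(t)$ and $Bh_i(t')$. This converges to the distance between $Bh(t)$ and $Bh(t')$, which is $\lB d'(t,t')$.

\subsection{The $\infty$-Wasserstein distance}\label{sec:bottleneck}

We return to pseudometrics over $\Set$. Let $BX$ be the set of countably supported probability distributions on $X$. Then $B_I$-coalgebras are Markov chains with labels in $[0,1]^I$. The $\infty$-Wasserstein lifting is
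\[
\lB d(\mu,\mu')=\inf_\pi\ \sup\{d(x,y)\mid\pi(x,y)>0\},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$. Over the discrete space $\N$, a distribution of full support has distance $1$ from every finitely supported one. So the density hypothesis of~\cite{GHN} fails.

Let $\Sigma$ consist of $\min$, $\max$, and the constants $c$ and maps $p\mapsto|c-p|$ for $c\in[0,1]$. Let $\Lambda$ consist of the quantiles
$\mathsf q_b(\mu)=\min\{v\mid\mu([0,v])\ge b\}$ for rational $b\in(0,1)$.

\begin{proposition}
The lifting $\lB$ is a continuous fibration map, and $\mathcal L(\Sigma,\Lambda)$ is characteristic for it.
\end{proposition}
\begin{proof}
We use Strassen's theorem~\cite{Str} for countable discrete spaces. It states that $\mu$ and $\mu'$ have a coupling supported in a relation $Z$ iff $\mu(S)\le\mu'(Z[S])$ for all $S$, or equivalently for all finite $S$. Put $S_d^\varepsilon=\{y\mid\exists x\in S.\ d(x,y)\le\varepsilon\}$. For finite $S$ we have $S_d^\varepsilon=\bigcap_{\varepsilon'>\varepsilon}S_d^{\varepsilon'}$. Hence
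\begin{equation}\label{eq:strassen}
\lB d(\mu,\mu')\le\varepsilon\quad\text{iff}\quad\mu(S)\le\mu'(S_d^\varepsilon)\text{ for all finite }S .
\end{equation}

If $\lB d(Bf(\mu),Bf(\mu'))\le\varepsilon$, then for finite $S$,
\[
\mu(S)\le Bf(\mu)(f[S])\le Bf(\mu')(f[S]^\varepsilon_d)=\mu'(S^\varepsilon_{f^*d}).
\]
So $\lB$ is a fibration map.

If $d=\sup_id_i$ is directed and $S$ is finite, then $S^\varepsilon_d$ is the down-directed intersection of the $S^\varepsilon_{d_i}$. Since $\mu'$ is discrete, $\mu'(S_d^\varepsilon)=\inf_i\mu'(S^\varepsilon_{d_i})$. By~\eqref{eq:strassen}, $\lB$ is continuous.

It remains to prove~\eqref{eq:E}. A coupling on $[0,1]$ that moves no mass further than $\varepsilon$ gives $\mu([0,v])\le\mu'([0,v+\varepsilon])$, and symmetrically. So each $\mathsf q_b$ is non-expansive, and the logic is sound.

Conversely, let $d$ be the supremum metric on $[0,1]^n$, and suppose $\lB d(\mu,\mu')>\varepsilon\ge0$. By~\eqref{eq:strassen} there are a finite $S$ and a rational $b$ with $\mu'(S_d^\varepsilon)<b<\mu(S)$. For the term $\theta=\min_{u\in S}\max_j|u_j-p_j|$ we get $\mathsf q_b(B\theta(\mu))=0$ and $\mathsf q_b(B\theta(\mu'))>\varepsilon$. This proves~\eqref{eq:E}, and Theorem~\ref{thm:main} applies.
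\end{proof}

\section{Finite-depth expressiveness and a dichotomy}\label{sec:depth}

The proof that continuity is necessary used infinitely many atoms. We now give results that use one atom or none.

\begin{assumption}
In this section $p$ is a relational fibration of arity $r$, with $\Om$ as in Example~\ref{ex:relational}, and $\lB$ is a fibration map.
\end{assumption}

The notion of a sound logic extends to any truth object $\Om'$, with connectives $(\Om')^K\to\Om'$ and modalities $\lB((\Om')^K)\to\Om'$ of arbitrary arities $K$. Formulas then have ordinal depths: a connective takes the supremum of the depths of its arguments, and a modality takes that supremum plus one. In a sound logic,
\begin{equation}\label{eq:depth}
\nu^\alpha_\gamma\le\Sem\varphi^*\Om'\qquad\text{whenever $\varphi$ has depth at most $\alpha$.}
\end{equation}
This follows by induction on $\varphi$, since $\gamma$ is a morphism $\nu_\gamma^{\alpha+1}\to\lB\nu_\gamma^\alpha$.

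For finitary functors this bound is attained without any continuity assumption.

\begin{theorem}\label{thm:finitary}
If $B$ is finitary, the canonical logic satisfies $\ell_\gamma=\nu_\gamma^\omega$ for every $B$-coalgebra $\gamma$. Hence a sound, expressive, finitary logic exists iff $\nu_\gamma=\nu_\gamma^\omega$ for all $\gamma$.
\end{theorem}
\begin{proof}
By~\eqref{eq:depth}, every sound finitary logic has $\nu_\gamma^\omega\le\ell_\gamma$. So it suffices to prove $\ell_\gamma\le\nu^n_\gamma$ for the canonical logic and all $n\in\N$. We show by induction on $n$ that for each $S\fin X$ there are formulas $\varphi_1,\dots,\varphi_m$ with $\Sem{\vec\varphi}^*\Om^m\le\nu_\gamma^n$ on $S^r$. For $n=0$ take $m=0$.

For the step, choose a finite subset $j\colon S'\hookrightarrow X$ such that $\gamma[S]$ lies in the image of $Bj$. Take $\vec\varphi$ for $S'$ and $n$, and put $f=\Sem{\vec\varphi}$. Then $j^*f^*\Om^m\le j^*\nu^n_\gamma$. Applying the fibration map $\lB$ gives
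\[
(Bj)^*(Bf)^*\lB\,\Om^m\le(Bj)^*\lB\nu^n_\gamma .
\]
So $(Bf\circ\gamma)^*\lB\,\Om^m\le\nu_\gamma^{n+1}$ on $S^r$. For each $\vec x\in S^r$, \eqref{eq:witness} provides a modality $\lambda_{\vec x}$ that attains the value of $\lB\,\Om^m$ at the image of $\vec x$ under $Bf\circ\gamma$. The finitely many formulas $\lambda_{\vec x}(\vec\varphi)$ are as required.
\end{proof}

\begin{assumption}
From now on $B$ is \emph{countably branching}: each element of $BX$ comes from $BY$ for some countable $Y\subseteq X$. Further, every subset of $\V$ has a countable subset with the same meet, as is the case for $2$ and $[0,1]$.
\end{assumption}

\begin{lemma}\label{lem:chain}
If $\lB$ is not continuous, there are a countable set $Y$, a chain $R_0\ge R_1\ge\cdots$ in $\E_Y$ with meet $R_\infty$, and $\vec t\in(BY)^r$ such that $\bigwedge_{n}\lB R_n(\vec t\,)\not\le\lB R_\infty(\vec t\,)$.
\end{lemma}
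\begin{proof}
Take a down-directed family and a tuple at which continuity fails. Since $\lB$ is a fibration map, we may restrict to a countable set $Y$ from which the tuple comes. As $Y^r$ is countable, some countable subfamily has the same meet. By directedness, so does some decreasing sequence in the family. Passing to this sequence can only increase the meet of the images under $\lB$.
\end{proof}

Many liftings have a natural transformation $\eta\colon\mathsf{Id}\Rightarrow B$ with $\eta^*\lB R=R$ for all $R$. Examples are singletons for the Hausdorff lifting and Dirac distributions for the Wasserstein liftings. In that case a single atom detects continuity.

\begin{proposition}\label{prop:oneatom}
If such an $\eta$ exists, the following are equivalent: (1) $\lB$ is continuous; (2) the canonical logic with one atom is expressive for $\lB_1$; (3) $\nu_\gamma=\nu^\omega_\gamma$ for all $B_1$-coalgebras $\gamma$.
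\end{proposition}
\begin{proof}
Theorem~\ref{thm:exists} gives (1)$\Rightarrow$(2), and~\eqref{eq:depth} gives (2)$\Rightarrow$(3).

Assume (3). Consider the $B_1$-coalgebra $s=\langle\mathrm{head},\eta\circ\mathrm{tail}\rangle$ on $\Omega^\N$. We have $\nu^n_s=\pi_n^*\Om^n$, where $\pi_n$ projects to the first $n$ coordinates, and $\nu_s^\omega=\Om^\N$. The map $s$ is a coalgebra morphism from $s$ to $\gamma=B_1s$. Hence
\[
\nu_\gamma^{\alpha+1}=\lB_1s^*\nu_\gamma^\alpha=\Om\times\lB\nu_s^\alpha .
\]
From $\nu_\gamma^{\omega+1}=\nu_\gamma^\omega$ and~\eqref{eq:cancel} we obtain~\eqref{eq:F} for $I=\N$.

Now let $(R_n)$ be a decreasing chain on a non-empty countable set $Y$. Choose a map as in~\eqref{eq:witness} for each $R_n$ and each tuple in $Y^r$. These countably many maps form $g\colon Y\to\Omega^\N$ with $g^*\Om^\N=\bigwedge_nR_n$, and the calculation~\eqref{eq:chain} applies to $g$. So $\lB$ preserves the meet of the chain. For empty $Y$ this is trivial. By Lemma~\ref{lem:chain}, $\lB$ is continuous.
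\end{proof}

Our last result shows that any discontinuity can be iterated through all countable ordinals.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
\leavevmode
\begin{enumerate}
\item If $\lB$ is continuous, then for every continuous fibration map $\lC$ the canonical logic of $\lB\,\lC$ is adequate and expressive.
\item Otherwise there is a continuous fibration map $\lC$, lifting $CX=Y\times(1+X^r)^\N$ for a countable set $Y$, with the following property. For every countable ordinal $\alpha$, some countable $BC$-coalgebra has $\nu^\alpha\neq\nu$. Hence no countable set of formulas of countable depth, in any sound logic, is expressive for $\lB\,\lC$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Continuous fibration maps compose, so Theorem~\ref{thm:exists} applies.

(2) Take $Y$, $(R_n)$ and $\vec t$ from Lemma~\ref{lem:chain}, and put $a=\bigwedge_{n\in\N}\lB R_n(\vec t\,)$. For $m\in\N\cup\{\infty\}$,
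\begin{equation}\label{eq:gap}
a\le\lB R_m(\vec t\,)\quad\text{iff}\quad m<\infty .
\end{equation}

\emph{The lifting.} Let $S\in\E_X$ and $\xi\in(1+X^r)^\N$. Let $m_S(\xi)$ be the least $n$ such that $\xi(n)\in X^r$ and $a\le S(\xi(n))$, or $\infty$ if there is none. In case (1) of Example~\ref{ex:relational}, define
\[
\lC S\bigl((y_1,\xi_1),\dots,(y_r,\xi_r)\bigr)=R_{m_S(\xi_1)}(y_1,\dots,y_r).
\]
In cases (2) and (3), use this value if $\xi_1\approx_S\xi_2$, and $\bot$ otherwise. Here $\xi_1\approx_S\xi_2$ means that the two sequences have tuples in the same positions, and corresponding entries $x,x'$ satisfy $k\le S(x,x')\wedge S(x',x)$. This is an equivalence relation, and $m_S$ is constant on its classes. So $\lC S$ is a disjoint sum of reindexings of the $R_m$. It is therefore a $\V$-category, and it is symmetric in case (3).

The definition commutes with reindexing. It is monotone, since enlarging $S$ decreases $m_S$ and enlarges $\approx_S$. Thus $\lC$ is a lifting and a fibration map.

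For continuity, let $S=\bigwedge_iS_i$ be down-directed. Then $\approx_S$ is the intersection of the $\approx_{S_i}$. Also $m_S(\xi)=\sup_im_{S_i}(\xi)$, because finitely many failures of $a\le S(\xi(n))$ are all witnessed by a single $S_i$. Hence $R_{m_S(\xi)}=\bigwedge_iR_{m_{S_i}(\xi)}$, and $\lC$ is continuous.

\emph{The coalgebras.} Let $X=\N^*\times\{1,\dots,r\}$, and for $w\in\N^*$ write $\langle w\rangle=((w,1),\dots,(w,r))$. Let $T\subseteq\N^*$ be a tree, that is, a non-empty prefix-closed set. Let $\xi_w(n)$ be $\langle wn\rangle$ if $wn\in T$, and the element of $1$ otherwise. Define
\[
j_w\colon Y\to CX,\quad j_w(y)=(y,\xi_w),\qquad\qquad\gamma_T(w,i)=Bj_w(t_i).
\]
Since $\lB$ is a fibration map and $j_w^*\lC S=R_{m_S(\xi_w)}$, we have
\[
(\gamma_T^*\,\lB\,\lC S)\langle w\rangle=\lB R_{m_S(\xi_w)}(\vec t\,).
\]
Put $g(S)=\{w\mid a\le S\langle w\rangle\}$ and $D(U)=\{w\mid\exists n.\ wn\in T\cap U\}$. By~\eqref{eq:gap}, $g(\gamma_T^*\lB\,\lC S)=D(g(S))$. The map $g$ preserves all meets, so $g(\nu^\alpha)$ is the $\alpha$-th iterate of $D$ from $\N^*$. Consequently, writing $\varepsilon$ for the root,
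\begin{equation}\label{eq:illfounded}
a\le\nu_{\gamma_T}\langle\varepsilon\rangle\quad\text{iff}\quad T\text{ has an infinite branch.}
\end{equation}
For well-founded $T$ we likewise get $a\le\nu^\alpha\langle\varepsilon\rangle$ iff the root has rank at least $\alpha$. There are well-founded trees of every countable rank, which proves the first claim.

A countable set of formulas of countable depth has a countable bound on its depths. The second claim now follows from~\eqref{eq:depth}.
\end{proof}

\begin{remark}
The set of trees in~\eqref{eq:illfounded} is complete analytic~\cite[Theorem~27.1]{Kec}, and so not Borel. Yet the transitions of $\gamma_T$ at $w$ depend only on the children of $w$ in $T$. The second case of the theorem occurs even for $B=\mathsf{Id}$ on pseudometrics: let $\lB d$ keep the distances $0$ and $1$ and replace all others by $1/2$.
\end{remark}

\section{Future work}\label{sec:future}

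Theorem~\ref{thm:main} is exact for logics with atoms. It gives no exact one-step criterion for a prescribed logic without atoms, where one would have to know which configurations of behaviours are realised. It would also be useful to remove the neutral state, and to replace varieties by categories such as posets, which are used for divergence in~\cite{KR}.

The canonical logic is large. Condition~\eqref{eq:E} reduces the search for a smaller logic to the objects $\lB\,\Om^n$, as in Section~\ref{sec:bottleneck}. We do not know which continuous liftings admit finitely many modalities, or modalities of bounded arity.

\end{document}
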